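# Suslin's theorem and the prewellordering property at uncountable cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\kappa$ be uncountable with $\kappa^{<\kappa}=\kappa$ and $2^\kappa=\kappa^+$. We construct a cofinality-preserving forcing extension in which the $\Delta^1_1$ subsets of $\kappa^\kappa$ are exactly the Borel\* sets. This settles a long-standing problem of generalized descriptive set theory. In the same model $\Pi^1_1$ has the prewellordering property, so $\Pi^1_1$-reduction and $\Sigma^1_1$-separation hold. From an inaccessible above $\kappa$ we also obtain the perfect set property for all sets definable over $H(\kappa^+)$. The cardinal $\kappa$ may be $\omega_1$ or supercompact.

## 1. Introduction

Throughout, $\kappa$ is an uncountable cardinal with $\kappa^{<\kappa}=\kappa$. The spaces $\kappa^\kappa$ and $2^\kappa=\mathcal P(\kappa)$ carry the bounded topology, and all pointclasses are boldface. A set is $\Sigma^1_1$ if it is a projection of a closed set. Equivalently, it is $\Sigma_1$-definable with parameters in $H(\kappa^+)$ [Lü].

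Lücke and Müller [LM] study how much of the classical theory of analytic sets holds for $\Sigma_1$-definable subsets of $\mathcal P(\kappa)$. At limits of measurable cardinals, with parameters in $H(\kappa)\cup\{\kappa\}$, they prove a perfect set theorem. Schlutzenberg [Sz] showed that there are also no long well-orders of this complexity. With arbitrary parameters such conclusions can be destroyed by forcing, so the question becomes whether the classical theory is consistent. Schlicht [Sch] proved this for the perfect set property. We prove it for the structure theory: Suslin's theorem, separation, reduction and prewellordering.

Suslin's theorem fails for the ordinary $\kappa$-Borel sets [FHK]. The natural replacement is due to Mekler and Väänänen [MV]. A *Borel\* code* is a nonempty tree $T\subseteq\kappa^{<\kappa}$, closed under unions of chains and with no branch of length $\kappa$. Each leaf $s$ is labelled with a basic open set $\ell(s)$, and every other node belongs to one of two players.

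Given $x$, the players climb from the root. The owner of the current node chooses an immediate successor, and unions are taken at limits. Player II wins if the play ends at a leaf $s$ with $x\in\ell(s)$. The set coded consists of the $x$ for which II has a winning strategy. For $\kappa=\omega$ these are exactly the Borel sets [Bl].

### Previous results

* In ZFC, $\Delta^1_1\subseteq\mathrm{Borel}^*\subseteq\Sigma^1_1$, and disjoint $\Sigma^1_1$ sets can be separated by a Borel\* set [MV, FHK].
* In $L$, $\mathrm{Borel}^*=\Sigma^1_1$ [FHK]. It is consistent that both inclusions are proper [HK].
* Whether $\Delta^1_1=\mathrm{Borel}^*$ is consistent for any uncountable $\kappa=\kappa^{<\kappa}$ has remained open [HK, KLLS, Ho1]. Hyttinen and Kulikov [HK, §1] expected a negative answer.
* The strongest result in this direction is Hoffelner's 2026 theorem that $\Sigma^1_1$-separation holds at $\omega_1$ in an extension of $L$ [Ho1]. That paper leaves open reduction, the Borel\* problem and all $\kappa>\omega_1$. Separation at inaccessible and weakly compact cardinals is asked for in [Ho2].

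### New results

A *$\Pi^1_1$-norm* on a set $A$ is a map $\varphi:A\to\mathrm{Ord}$, extended by $\infty$ off $A$, such that the relations "$x\in A$ and $\varphi(x)\le\varphi(y)$" and "$\varphi(x)<\varphi(y)$" are $\Pi^1_1$.

**Theorem A.** Suppose $2^\kappa=\kappa^+$. There is a ${<}\kappa$-directed closed, $\kappa^+$-cc poset of size $\kappa^+$ that forces:

1. $\mathrm{Borel}^*=\Delta^1_1$.
2. Every $\Pi^1_1$ set has a $\Pi^1_1$-norm.
3. $\Pi^1_1$ has the reduction property, and any two disjoint $\Sigma^1_1$ sets are separated by a $\Delta^1_1$ set.

A *perfect set* is the range of the map $2^\kappa\to2^\kappa$ induced by a monotone $E:2^{<\kappa}\to2^{<\kappa}$, continuous at limits, such that $E(a^\frown0)$ and $E(a^\frown1)$ are always incomparable.

**Theorem B.** Suppose $\theta>\kappa$ is inaccessible. There is a ${<}\kappa$-directed closed, $\theta$-cc poset that forces $\theta=\kappa^+$, statements (1)–(3), and:

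4. Every subset of $\mathcal P(\kappa)$ definable over $H(\kappa^+)$ with parameters has size at most $\kappa$ or contains a perfect set.
5. No well-order of a subset of $\mathcal P(\kappa)$ of size greater than $\kappa$ is definable in this way.

Statements (4) and (5) on their own are known to be consistent [Sch, Sz]. What is new in Theorem B is their conjunction with (1)–(3).

**Corollary C.**

(a) If ZFC is consistent, then so is GCH together with (1)–(3) at every uncountable regular cardinal.

(b) Relative to a supercompact cardinal, (1)–(3) can hold at a supercompact cardinal. With an inaccessible above it, so can (1)–(5).

### The method

We add a generic $\diamondsuit$-sequence $f$, and call $x$ *coded* if, for some $w$, the sequence $f$ fails to guess $(x,w)$. Being coded is a $\Sigma^1_1$ property, and any given $x$ can be forced to have it. We would like to code "II has no winning strategy" whenever this is true. The obstacle is that a game may refer to $f$, so coding this statement may create a winning strategy.

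Two devices remove this circularity.

* We thin out the class of permitted forcings transfinitely. The rank $\|T\|$ of a tree is the first stage at which no permitted forcing adds a branch to it.
* Suppose a forcing permitted at stage $\|T\|$ adds a winning strategy for a game on $T$. We spread this forcing along $T$. The resulting *tree power* still adds a winning strategy, and it is permitted at every stage.

Coding by failures of guessing goes back to the canary tree of Mekler–Shelah and Hyttinen–Rautila [MS, HR]. Transfinite thinning of a class of coding forcings was used by Hoffelner for projective separation and reduction [Ho2, Ho3]. Trees of generics with controlled quotients appear in [Sch]. Section 6 uses Robinson's infinite forcing. The main new ingredients are the notion of morphism in Section 2 and the preservation theorem for tree powers, Lemma 5.5.

## 2. Worlds and morphisms

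Fix $\theta$ such that either $\theta=\kappa^+=2^\kappa$ or $\theta>\kappa$ is inaccessible. Then $|H(\theta)|=\theta$, and $\mu^{<\kappa}<\theta$ for all $\mu<\theta$.

Put $H=H(\kappa)$. Using a fixed bijection between $H$ and $\kappa$, we treat subsets of $H$, and finite tuples of them, as subsets of $\kappa$. All our forcings are ${<}\kappa$-closed and so do not change $H$.

A *tree* is a subset of $\kappa^{<\kappa}$ closed under initial segments. A *branch* always has length $\kappa$. A set $w$ is *cofinal in* $\delta$ if $w\subseteq\delta$ and $\sup w=\delta>0$. We write $\mathbb P{\restriction}p=\{q:q\le p\}$, and "$\mathbb P$ forces" means that every condition forces.

A nonempty poset is *complete* if every nonempty descending sequence of length ${<}\kappa$ has a greatest lower bound (glb). Complete posets are ${<}\kappa$-directed closed. Indeed, an infinite directed set is an increasing union of smaller directed sets, so by induction every directed set of size ${<}\kappa$ has a glb.

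A map between complete posets is *continuous* if it preserves the order and these glbs. When the values are sets or sequences, we order them by reverse inclusion.

A *club* in a complete poset is a dense set closed under glbs of descending sequences of length ${<}\kappa$. A property holds for *almost all* conditions if it holds on a club.

**Lemma 2.1.** Let $\mathbb P$ be complete.

(a) An intersection of fewer than $\kappa$ clubs is a club.

(b) If, for densely many $p$, a property holds for almost all elements of $\mathbb P{\restriction}p$, then it holds for almost all elements of $\mathbb P$.

(c) Let $S$ be a continuous map from $\mathbb P$ to sets of size ${<}\kappa$. For each $i$, let $C_i$ be a club in the open set $\{p:i\in S(p)\}$. Then $\{p:\forall i\in S(p)\ p\in C_i\}$ is a club.

*Proof.* For (a), build a descending sequence that visits each club cofinally often. For (b), take the union of clubs below the members of a maximal antichain. In (c), closure follows from continuity of $S$. For density, use (a) to choose $p_{n+1}\le p_n$ in $\bigcap_{i\in S(p_n)}C_i$ for $n<\omega$, and take the glb. ∎

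**Definition 2.2.** Let $\mathbb P\in H(\theta)$ be a complete poset with a continuous map $p\mapsto f_p\in H^{<\kappa}$. The *height* $|p|$ is the length of $f_p$. Put
$$X(p)=\{y\in H:\text{there is no }q\le p\text{ with }|q|>|p|\text{ and }f_q(|p|)=y\}.$$
We call $\mathbb P$, with this map, a *world* if $0\notin X(p)$ for all $p$.

A world adds a function $f=\bigcup_{p\in G}f_p:\kappa\to H$. The set $X(p)$ consists of the guesses that $p$ has ruled out at the next step.

Let $\dot x$ name a subset of $\kappa$ and let $\dot C$ name a club in $\kappa$. Closing off in $\omega$ steps shows that almost all $p$ decide $\dot x\cap|p|$ and force $|p|\in\dot C$. We write $\dot x[p]$ for the decided value, and similarly for names of functions on $\kappa$.

Let $\pi:\mathbb Q\to\mathbb P$ be a continuous map between worlds with $f_{\pi q}=f_q$. Then $X(\pi q)\subseteq X(q)$. Say that $q\in\mathbb Q$ is *alive at* $p\in\mathbb P$ if
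$$p\le\pi q,\qquad |p|>|q|,\qquad f_p(|q|)\notin X(q).$$
This persists when $p$ is strengthened. If $r\le q$ and $|r|>|q|$, then $q$ is alive at $\pi r$. Hence for every $y\notin X(q)$, in particular for $y=0$, the condition $q$ is alive at some $p$ with $f_p(|q|)=y$.

**Definition 2.3.** Such a map $\pi$ is a *morphism* if there is a continuous assignment $q\mapsto\mathcal A(q)$ of sets of fewer than $\kappa$ $\mathbb Q$-names for subsets of $\kappa$ that satisfies (M1) and (M2) below. We say that $r$ *clears $I$ for $q$* if $r\Vdash\dot A\cap I=\emptyset$ for all $\dot A\in\mathcal A(q)$.

* **(M1)** Every $y\in X(q)\setminus X(\pi q)$ is a pair $(x,w)$ such that $w$ is cofinal in $|q|$, and $q\Vdash w\setminus\gamma\subseteq\dot A$ for some $\dot A\in\mathcal A(q)$ and $\gamma<|q|$.
* **(M2)** If $q$ is alive at $p$, then some $r\le q$ with $\pi r\le p$ clears $[|q|,|p|)$ for $q$.

By (M2), preimages of dense open sets are dense. So the image of a $\mathbb Q$-generic filter generates a $\mathbb P$-generic filter with the same $f$. We use this to read $\mathbb P$-names as $\mathbb Q$-names.

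A *piece* of a world $\mathbb P$ is a club in a nonempty open subset of $\mathbb P$, for example $\mathbb P{\restriction}p$. A piece is a world with the same sets $X(p)$, and its inclusion is a morphism with $\mathcal A=\emptyset$. A morphism whose range lies in an open set is also a morphism into that open set.

**Lemma 2.4.** Morphisms are closed under composition.

*Proof.* Given $k:\mathbb R\to\mathbb Q$ and $\pi:\mathbb Q\to\mathbb P$, put $\mathcal A(r)=\mathcal A_k(r)\cup\mathcal A_\pi(kr)$. Then (M1) is immediate.

If $r$ is alive at $p\in\mathbb P$, so is $kr$. Choose $q\le kr$ with $\pi q\le p$ that clears $[|r|,|p|)$ for $kr$. Then $r$ is alive at $q$, and (M2) for $k$ finishes the proof. ∎

## 3. Coding, amalgamation and iteration

Call $x\subseteq\kappa$ *coded* if there is an unbounded $w\subseteq\kappa$ such that
$$f(\delta)\ne(x\cap\delta,w\cap\delta)\quad\text{whenever }w\cap\delta\text{ is cofinal in }\delta<\kappa.$$
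This is a $\Sigma^1_1$ property with parameter $f$.

**Lemma 3.1 (Coding).** For every world $\mathbb P$ and name $\dot x$ for a subset of $\kappa$, there is a morphism $\pi:\mathbb Q\to\mathbb P$ such that $\mathbb Q$ forces that $\dot x$ is coded, and every element of $X(q)\setminus X(\pi q)$ has first coordinate $\dot x[q]$.

*Proof.* Conditions are pairs $(p,w)$ such that $p$ decides $\dot x\cap|p|$, $w\subseteq|p|$, and the displayed requirement holds for $f_p$, $\dot x[p]$ and $w$ at all $\delta<|p|$. Put $(p',w')\le(p,w)$ if $p'\le p$ and $w'\cap|p|=w$. This poset is complete. Let $\pi(p,w)=p$ and $f_{(p,w)}=f_p$.

Let $Y=\{(\dot x[p],w)\}$ if $w$ is cofinal in $|p|$, and $Y=\emptyset$ otherwise. Suppose $p'\le p$ has greater height and decides $\dot x\cap|p'|$. Then $(p',w)$ is a condition exactly when $f_{p'}(|p|)\notin Y$. It follows that $X(p,w)=X(p)\cup Y$. So $\mathbb Q$ is a world and $\pi$ is a morphism with $\mathcal A=\{\dot w\}$, where $\dot w$ names the union of the second coordinates.

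Adding a single point to $w$ creates no new limit point, so $\dot w$ is forced to be unbounded. ∎

**Lemma 3.2 (Amalgamation).** Let $\pi_i:\mathbb Q_i\to\mathbb P$ be morphisms for $i<2$. Suppose some $q_0\in\mathbb Q_0$ and $q_1\in\mathbb Q_1$ are alive at a common condition. Then
$$\mathbb A=\{(q_0,q_1):\pi_0q_0=\pi_1q_1\}$$
is a world with $X(q_0,q_1)=X(q_0)\cup X(q_1)$, and both projections are morphisms.

*Proof.* We first show:

$(*)$ If $q_0,q_1$ are alive at $p$, there is $(r_0,r_1)\in\mathbb A$ with $r_i\le q_i$ and $\pi_ir_i\le p$.

By (M2), extend $q_0$ to $q_0'$ with $\pi_0q_0'\le p$. Choose $p'$ at which $q_0'$ is alive. Then $q_1$ is still alive at $p'$. Repeat this $\omega$ times, alternating sides. By continuity, the two glbs have the same image in $\mathbb P$. This proves $(*)$.

Thus $\mathbb A$ is nonempty, and it is complete coordinatewise. Let $(q_0,q_1)\in\mathbb A$ have height $\delta$. If $y\notin X(q_0)\cup X(q_1)$, both coordinates are alive at some $p$ with $f_p(\delta)=y$. So $(*)$ gives the formula for $X$.

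Suppose $(q_0,q_1)$ is alive at $r_0\in\mathbb Q_0$. Choose $p$ at which $r_0$ is alive. Then $q_1$ is alive at $p$, so some $r_1\le q_1$ with $\pi_1r_1\le p$ clears $[\delta,|p|)$ for $q_1$. Now $r_0$ and $r_1$ are alive at a common condition, and $(*)$ gives an element of $\mathbb A$ below them.

The same argument works on the other side, so both projections send generic filters to generic filters. Therefore $\mathcal A(q_0,q_1)=\mathcal A_{\pi_1}(q_1)$ makes sense and witnesses (M2) for the first projection. It witnesses (M1) because $X(\pi_1q_1)\subseteq X(q_0)$. The second projection is symmetric. ∎

We next define iterations of length at most $\theta$. Suppose morphisms $\pi_\beta:\mathbb Q_\beta\to\mathbb P_\beta$ are given for $\beta<\alpha$. A condition $p\in\mathbb P_\alpha$ consists of a sequence $f_p\in H^{<\kappa}$, a set $\operatorname{supp}p\in[\alpha]^{<\kappa}$, and conditions $p(\beta)\in\mathbb Q_\beta$ such that
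$$\pi_\beta(p(\beta))=p{\restriction}\beta\qquad(\beta\in\operatorname{supp}p).$$
Here $p{\restriction}\beta$ keeps $f_p$ and the coordinates below $\beta$. A stronger condition extends $f_p$, the support, and each coordinate.

Thus $\mathbb P_0=H^{<\kappa}$ and $\mathbb P_\beta\subseteq\mathbb P_\alpha$ for $\beta\le\alpha$. We identify $\mathbb Q_\beta$ with the open set $\{p\in\mathbb P_{\beta+1}:\beta\in\operatorname{supp}p\}$.

**Lemma 3.3 (Iteration).** Let $\beta\le\alpha\le\theta$.

(a) $\mathbb P_\alpha$ is complete, and $X(p)=\bigcup_{\gamma\in\operatorname{supp}p}X(p(\gamma))$.

(b) $\mathbb P_\beta$ is a regular suborder of $\mathbb P_\alpha$.

(c) If $\alpha<\theta$, then $\mathbb P_\alpha$ is a world and restriction to $\beta$ is a morphism.

(d) $\mathbb P_\theta$ is $\theta$-cc.

*Proof.* By induction and continuity of the $\pi_\gamma$, glbs are computed coordinatewise.

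Let $p\in\mathbb P_\alpha$ have height $\delta$, and put $d=\operatorname{supp}p\setminus\beta$. Suppose $q\le p{\restriction}\beta$ lies in $\mathbb P_\beta$, $|q|>\delta$, and $f_q(\delta)\notin X(p(\gamma))$ for all $\gamma\in d$. We claim that there is $r\le p,q$ such that $r(\gamma)$ clears $[\delta,|q|)$ for $p(\gamma)$, for every $\gamma\in d$.

Build a descending sequence $\langle r_\gamma:\gamma\in d\rangle$ with $r_\gamma\in\mathbb Q_\gamma\subseteq\mathbb P_{\gamma+1}$. At step $\gamma$, let $q_\gamma\in\mathbb P_\gamma$ be the glb of $q$ and the earlier terms. Then $q_\gamma\le p{\restriction}\gamma$, so $p(\gamma)$ is alive at $q_\gamma$. Let $r_\gamma$ be given by (M2). The glb of $q$ and all the $r_\gamma$ proves the claim.

Taking $\beta=0$ and $q=f_p{}^\frown y$ gives the nontrivial inclusion in (a).

If $p'\le p$ has greater height, the claim shows that every extension of $p'{\restriction}\beta$ in $\mathbb P_\beta$ is compatible with $p$. So $p'{\restriction}\beta$ is a reduction of $p$. Restriction preserves the order, and (b) follows.

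For (c), use the claim with $\mathcal A(p)=\bigcup_{\gamma\in d}\mathcal A_{\pi_\gamma}(p(\gamma))$. Here a $\mathbb Q_\gamma$-name is interpreted as $\emptyset$ if the generic filter misses $\mathbb Q_\gamma$.

For (d), let $p_\xi\in\mathbb P_\theta$ for $\xi<\theta$. For $\xi$ of cofinality $\kappa$, choose a reduction of $p_\xi$ to $\mathbb P_\xi$. Its support is bounded in $\xi$. By Fodor's lemma, the same reduction $q$ occurs for stationarily many $\xi$. Take two such ordinals $\xi<\zeta$ with $p_\xi\in\mathbb P_\zeta$. A common extension of $q$ and $p_\xi$ in $\mathbb P_\zeta$ is compatible with $p_\zeta$. ∎

## 4. Tree powers

Fix a morphism $\pi:\mathbb P'\to\mathbb P$, a $\mathbb P$-name $\dot T$ for a tree, dense open sets $D_s\subseteq\mathbb P'$ for $s\in\kappa^{<\kappa}$, and any $r_*\in\mathbb P'$. We define a world $\mathbb P^*$ that attaches conditions of $\mathbb P'$ to the nodes of $T$, one node at a time.

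A *play* $u$ is a sequence of fewer than $\kappa$ moves. It determines a condition $p(u)\in\mathbb P$ and a tree of *placed* nodes. Each placed node $s$ carries a condition $h(s)\in\mathbb P'$ and an interval $I_s$. The empty play has $p(u)=\pi r_*$ and no placed nodes. At limits we take the glb of the $p(u)$ and the union of the other data. Write $|u|=|p(u)|$.

If all proper initial segments of $s$ are placed, put
$$h^-(s)=\operatorname{glb}\big(\{r_*\}\cup\{h(t):t\subsetneq s\}\big),\qquad J_s=\bigcup_{t\subsetneq s}I_t.$$
Such a node is *available* if it is not itself placed. An available node $s$ is *current* if $\pi h^-(s)=p(u)$.

A *move* after $u$ chooses $p\le p(u)$ with $|p|>|u|$ such that $h^-(s)$ is alive at $p$ for every current $s$. This $p$ becomes the new value of $p(\cdot)$. The move is either *idle*, or it also places one available node $s$. In the second case we require $p\Vdash s\in\dot T$, set $I_s=[|u|,|p|)$, and choose $h(s)\in D_s$ such that
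$$h(s)\le h^-(s),\qquad \pi h(s)=p,\qquad h(s)\text{ clears }[|h^-(s)|,|u|)\text{ for }h^-(s).\tag{4.1}$$

The *tree power* $\mathbb P^*$ is the set of nonempty plays, ordered by end-extension, with $f_u=f_{p(u)}$. It is complete and belongs to $H(\theta)$. The intervals $I_s$ are pairwise disjoint. Also $|h(s)|>|h^-(s)|$, so by induction $|h^-(s)|\ge\operatorname{lh}(s)$.

**Lemma 4.1.** Let $u\in\mathbb P^*$ and $\delta=|u|$.

(a) If $s$ is available in $u$, then $s$ is current or $h^-(s)$ is alive at $p(u)$. If $s$ was placed by a move of $u$ other than its last, then $h(s)$ is alive at $p(u)$.

(b) $X(u)=X(p(u))\cup\bigcup\{X(h^-(s)):s\text{ current}\}$.

(c) If $s$ is current and $y\in X(h^-(s))\setminus X(p(u))$, then $y=(x,w)$, where $w$ is cofinal in $\delta$ and $w\setminus J_s$ is bounded in $\delta$.

(d) If $s\ne s'$ are available and $s$ has limit length, then $J_s\cap J_{s'}$ is bounded in $\delta$.

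(e) $\mathbb P^*$ is a world, $u\mapsto p(u)$ is a morphism, and $\mathbb P^*$ forces that the placed nodes are exactly the nodes of $\dot T$.

*Proof.* (a) Let $v$ be the shortest initial segment of $u$ in which $s$ is available. Then $s$ is current in $v$. When $s$ has limit length, this uses continuity of $\pi$. If $v\ne u$, the next move makes $h^-(s)$ alive. For the second assertion, $s^\frown0$ is current immediately after $s$ is placed, and $h^-(s^\frown0)=h(s)$.

(b) The next move must give $f(\delta)$ a value outside the right-hand side. Every such value is attained by an idle move.

(c) By (M1), $y=(x,w)$ with $w$ cofinal in $\delta$, and $h^-(s)\Vdash w\setminus\gamma\subseteq\dot A$ for some $\dot A\in\mathcal A(h^-(s))$ and $\gamma<\delta$. Since $u$ is nonempty, $s\ne\emptyset$. If $s$ is an immediate successor of $t$, then $I_t$ is a final segment of $\delta$, and we are done.

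Otherwise, continuity of $\mathcal A$ gives $t_0\subsetneq s$ with $\dot A\in\mathcal A(h^-(t_0))$. For $t_0\subseteq t\subsetneq s$, (4.1) gives
$$h(t)\Vdash\dot A\cap[|h^-(t)|,|h(t)|)\subseteq I_t.$$
These intervals cover $[|h^-(t_0)|,\delta)$, which proves (c).

(d) The nodes $s,s'$ are incomparable. If $t$ is their longest common initial segment, then $J_s\cap J_{s'}\subseteq|h(t)|$. As $s$ has limit length, a proper extension of $t$ has been placed. Hence $|h(t)|<\delta$.

(e) By (b), $0\notin X(u)$. Let $\mathcal A(u)$ consist of a single name for the union of all the intervals $I_s$ in the generic play. Then (b) and (c) give (M1), and idle moves give (M2).

Placed nodes are forced to lie in $\dot T$. Conversely, suppose $s$ is available in $u$ and $p(u)\Vdash s\in\dot T$. Choose $p\le p(u)$ with $f_p(\delta)=0$. By (a), $h^-(s')$ is alive at $p$ for every available $s'$. Apply (M2) to $h^-(s)$ and $p$, and strengthen the result into $D_s$. This is a legal value of $h(s)$. By genericity, regularity of $\kappa$ and induction on length, every node of $T$ is placed. ∎

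The next lemma shows that every branch of $T$, in every further world, yields a generic filter for $\mathbb P'$, and does so through a morphism.

**Lemma 4.2 (Branch lemma).** Let $k:\mathbb Q\to\mathbb P^*$ be a morphism and let $\dot b$ be a $\mathbb Q$-name for a branch of $\dot T$. Let $C$ be the set of $q$ of limit height that decide $\dot b{\restriction}|q|$ and are such that all proper initial segments of $\dot b[q]$ are placed in $kq$. Then:

* $C$ is a club;
* $\dot b[q]$ is current in $kq$ for all $q\in C$;
* $\rho(q)=h^-(\dot b[q])$, computed in $kq$, defines a morphism $\rho:C\to\mathbb P'$ with $\pi\rho q=p(kq)$.

*Proof.* Closure of $C$ is clear. Density follows from Lemma 4.1(e) by closing off in $\omega$ steps.

Fix $q\in C$ and put $\delta=|q|$, $u=kq$ and $s=\dot b[q]$. Since $|h^-(s)|\ge\operatorname{lh}(s)=\delta$, the node $s$ is not placed in $u$. By Lemma 4.1(a) it is current. Thus $\pi\rho q=p(u)$ and $f_{\rho q}=f_q$. Continuity of $\rho$ follows from the definition of $h^-$.

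Let $\dot B$ name $\kappa\setminus\bigcup_{\alpha<\kappa}I_{\dot b\restriction\alpha}$, so that $q\Vdash\dot B\cap\delta=\delta\setminus J_s$. Put $\mathcal A_\rho(q)=\mathcal A_k(q)\cup\{\dot B\}$.

*(M1).* Let $y\in X(q)\setminus X(\rho q)$. If $y\notin X(u)$, use (M1) for $k$. Suppose $y\in X(u)$. Since $X(p(u))\subseteq X(\rho q)$, Lemma 4.1(b) gives a current $s'\ne s$ with $y\in X(h^-(s'))\setminus X(p(u))$. By Lemma 4.1(c) and (d), $y=(x,w)$ with $w$ cofinal in $\delta$ and $w\cap J_s$ bounded in $\delta$. So $q$ forces a final segment of $w$ into $\dot B$.

*(M2).* Suppose $q$ is alive at $r\in\mathbb P'$. Thus $r\le h^-(s)$, $|r|>\delta$ and $f_r(\delta)\notin X(q)$. Choose $r'\le r$ in $D_s$ such that $\pi r'$ decides "$s\in\dot T$". Since $X(u)\subseteq X(q)$, a move after $u$ may choose $p=\pi r'$.

If $\pi r'\Vdash s\in\dot T$, let this move place $s$ with $h(s)=r'$. This is legal because the interval in (4.1) is empty. Otherwise let the move be idle. Call the resulting play $u'$.

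Now $q$ is alive at $u'$. By (M2) for $k$ there is $q'\le q$ in $C$ such that $kq'\le u'$ and $q'$ forces every member of $\mathcal A_k(q)$ to miss $[\delta,|r'|)$. As $q'\Vdash s\in\dot T$, the move did place $s$. Hence $\rho q'\le h(s)\le r$. Finally $[\delta,|r|)\subseteq I_s$, so $q'$ forces $\dot B$ to miss this interval too. ∎

## 5. Safe worlds and ranks

**Definition 5.1.** We define the following notions by recursion on ordinals $\nu$.

1. $\mathcal K_\nu$ is the set of worlds that are $\mu$-safe for all $\mu<\nu$.
2. Let $\dot T$ be a name for a tree in a world $\mathbb P$. A condition $p$ *$\nu$-refutes* $\dot T$ if there is no morphism $\mathbb Q\to\mathbb P{\restriction}p$ such that $\mathbb Q\in\mathcal K_\nu$ and $\mathbb Q$ forces that $\dot T$ has a branch.
3. Let $G$ be generic for a world and let $T\in V[G]$ be a tree. Its *rank* $\|T\|_G$ is the least $\nu$ such that some $p\in G$ $\nu$-refutes a name for $T$. If there is no such $\nu$, the rank is $\infty$.
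4. A set $x\subseteq\kappa$ in $V[G]$ is *$\nu$-forbidden* if $x=\langle i,S,T\rangle$, where $i\in\{0,1\}$ and $S,T$ are trees with
$$\|S\|_G=\nu,\qquad \|T\|_G\ge\nu+i.$$
5. A world $\mathbb P$ is *$\nu$-safe* if the following holds. Whenever $k:\mathbb Q\to\mathbb P$ is a morphism with $\mathbb Q\in\mathcal K_\nu$, and $\dot x,\dot w$ are $\mathbb Q$-names for subsets of $\kappa$ with $\dot x$ forced to be $\nu$-forbidden,
$$(\dot x[q],\dot w[q])\notin X(kq)\quad\text{for almost all }q\in\mathbb Q.$$

Clause 4 depends only on $\mu$-refutation for $\mu\le\nu$. So $\nu$-safety is defined from $\langle\mathcal K_\mu:\mu\le\nu\rangle$, and the recursion is legitimate. Refutation persists when $p$ is strengthened or $\nu$ is increased. In clause 3, any one name for $T$ may be used.

**Lemma 5.2.** The world $\mathbb P_0$ is $\nu$-safe. If $\pi:\mathbb Q\to\mathbb P$ is a morphism with $X(q)=X(\pi q)$ for all $q$, and $\mathbb P$ is $\nu$-safe, then so is $\mathbb Q$. An amalgam of two $\nu$-safe worlds is $\nu$-safe.

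In particular, each $\mathcal K_\nu$ is closed under pieces and amalgams.

*Proof.* In $\mathbb P_0$ all the sets $X(p)$ are empty. For the other statements, compose the morphism in clause 5 with $\pi$, or with the two projections of Lemma 3.2. ∎

**Lemma 5.3 (Invariance).** Let $\pi:\mathbb Q\to\mathbb P$ be a morphism with $\mathbb Q\in\mathcal K_\nu$. Let $G'$ be $\mathbb Q$-generic and let $G$ be the induced $\mathbb P$-generic filter. For trees $T\in V[G]$ and $\mu\le\nu$,
$$\|T\|_G\le\mu\iff\|T\|_{G'}\le\mu.$$
Hence $G$ and $G'$ agree on which $x\in V[G]$ are $\nu$-forbidden.

*Proof.* Suppose $p\in G$ $\mu$-refutes $\dot T$. By composition, so does every $q\in G'$ with $\pi q\le p$.

Conversely, suppose $q\in G'$ $\mu$-refutes $\dot T$. Choose $p\in G$ at which $q$ is alive. We show that $p$ $\mu$-refutes $\dot T$. If not, there is a morphism $\mathbb R\to\mathbb P{\restriction}p$ such that $\mathbb R\in\mathcal K_\mu$ forces a branch. Any $r\in\mathbb R$ is alive at some $p'\le p$, and $q$ is alive at $p'$ too. So $\mathbb R$ and $\mathbb Q{\restriction}q$ have an amalgam over $\mathbb P$. This amalgam lies in $\mathcal K_\mu$, has a morphism to $\mathbb Q{\restriction}q$, and forces a branch. That contradicts the choice of $q$. ∎

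In particular, the hypotheses of clause 5 remain true when $\mathbb Q$ is replaced by one of its pieces.

**Lemma 5.4.**

(a) If $\mathbb P$ is $\nu$-safe and forces that $\dot x$ is not $\nu$-forbidden, then the world $\mathbb Q$ of Lemma 3.1 is $\nu$-safe.

(b) In an iteration, if $\alpha<\theta$ and $\mathbb Q_\beta$ is $\nu$-safe for all $\beta<\alpha$, then $\mathbb P_\alpha$ is $\nu$-safe.

*Proof.* (a) Let $k:\mathbb R\to\mathbb Q$ and $\dot x',\dot w'$ be as in clause 5. By Lemma 5.3, $\mathbb R\Vdash\dot x'\ne\dot x$. So $\dot x'[r]\ne\dot x[r]$ for almost all $r$. By safety of $\mathbb P$, also $(\dot x'[r],\dot w'[r])\notin X(\pi kr)$ for almost all $r$. For $r$ with both properties, Lemma 3.1 shows that this pair is not in $X(kr)$.

(b) Let $k:\mathbb Q\to\mathbb P_\alpha$ and $\dot x,\dot w$ be as in clause 5. If the open set $O_\beta=\{q:\beta\in\operatorname{supp}kq\}$ is nonempty, then $q\mapsto(kq)(\beta)$ is a morphism $O_\beta\to\mathbb Q_\beta$. Hence $(\dot x[q],\dot w[q])\notin X((kq)(\beta))$ on a club in $O_\beta$. Apply Lemmas 2.1(c) and 3.3(a). ∎

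**Lemma 5.5 (Preservation by tree powers).** Let $\mathbb P^*$ be a tree power of $\pi:\mathbb P'\to\mathbb P$ along $\dot T$. Suppose $\mathbb P$ is $\nu$-safe and at least one of the following holds:

(i) $\mathbb P'$ is $\nu$-safe.

(ii) There is no morphism $\mathbb Q\to\mathbb P$ such that $\mathbb Q\in\mathcal K_\nu$ forces that $\dot T$ has a branch.

Then $\mathbb P^*$ is $\nu$-safe.

*Proof.* Let $k:\mathbb Q\to\mathbb P^*$ and $\dot x,\dot w$ be as in clause 5. Write $y_q=(\dot x[q],\dot w[q])$. By safety of $\mathbb P$, we have $y_q\notin X(p(kq))$ for almost all $q$.

In a $\mathbb Q$-extension, call $v\subseteq\kappa$ *linear* if $v\subseteq\bigcup_{t\in c}I_t$ for some chain $c$ of placed nodes. The intervals $I_t$ are pairwise disjoint, so $v$ is linear if all its subsets of size at most two are linear. By Lemma 2.1(b), we may assume that $\mathbb Q$ forces the following statement or forces its negation:

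$(\dagger)$ For some $\gamma<\kappa$, the set $w\setminus\gamma$ is unbounded and linear.

*Case 1: $(\dagger)$ is forced to fail.* In the extension, either $w$ is bounded, or for each $\gamma$ there is $\gamma'<\kappa$ such that $w\cap[\gamma,\gamma')$ is not linear. So there is a club of $\delta<\kappa$ such that no set $w\cap[\gamma,\delta)$ is both cofinal in $\delta$ and linear. Almost all $q$ force $|q|$ into this club. For these $q$, Lemma 4.1(b) and (c) give $y_q\notin X(kq)\setminus X(p(kq))$. Thus $y_q\notin X(kq)$ for almost all $q$.

*Case 2: $(\dagger)$ is forced.* A chain witnessing $(\dagger)$ has size $\kappa$, so its union is a branch of $T$. Let $\dot b$ name such a branch. Then (ii) fails, so $\mathbb P'$ is $\nu$-safe.

Let $\rho:C\to\mathbb P'$ be the morphism of Lemma 4.2. The piece $C$ lies in $\mathcal K_\nu$ and forces that $\dot x$ is $\nu$-forbidden. So safety of $\mathbb P'$ gives
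$$y_q\notin X(h^-(\dot b[q]))\quad\text{for almost all }q.$$
By the choice of $\dot b$, the set $\dot w[q]\setminus J_{\dot b[q]}$ is bounded in $|q|$ for almost all $q$.

Take $q\in C$ with both properties, and suppose $y_q\in X(kq)$. By Lemma 4.1(b) and (c), $\dot w[q]$ is cofinal in $|q|$, and $\dot w[q]\setminus J_{s'}$ is bounded in $|q|$ for some current $s'\ne\dot b[q]$. Then $J_{s'}\cap J_{\dot b[q]}$ is cofinal in $|q|$, contradicting Lemma 4.1(d). ∎

## 6. The model

The sets $\mathcal K_\nu\subseteq H(\theta)$ decrease, so they are eventually constant. Let $\mathcal K=\mathcal K_{\nu_*}$ be the eventual value. It consists of the worlds that are $\nu$-safe for every $\nu$.

### The iteration

We use second-order formulas over $(H,\in)$. They are built by $\wedge$, $\neg$ and quantifiers $\exists Y\subseteq H$ from *basic* formulas, which are the first-order formulas with predicate variables. For $\mathbb P\in\mathcal K$ and sentences whose parameters are $\mathbb P$-names for subsets of $H$, define $\Vdash^*$ as follows.

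* For basic $\varphi$: $\mathbb P\Vdash^*\varphi$ if $\mathbb P$ forces $\varphi$.
* $\mathbb P\Vdash^*\varphi\wedge\psi$ if $\mathbb P\Vdash^*\varphi$ and $\mathbb P\Vdash^*\psi$.
* $\mathbb P\Vdash^*\exists Y\varphi(Y)$ if $\mathbb P\Vdash^*\varphi(\dot Y)$ for some name $\dot Y$.
* $\mathbb P\Vdash^*\neg\varphi$ if there is no morphism $\mathbb Q\to\mathbb P$ with $\mathbb Q\in\mathcal K$ and $\mathbb Q\Vdash^*\varphi$.

By induction, the relation is unchanged when names are replaced by names forced to be equal to them. So we may use nice names, which lie in $H(\theta)$.

The relation is also *persistent*: if $\mathbb Q\to\mathbb P$ is a morphism between worlds in $\mathcal K$ and $\mathbb P\Vdash^*\varphi$, then $\mathbb Q\Vdash^*\varphi$. For $\Sigma^1_1$ sentences, meaning $\exists Y\varphi$ with $\varphi$ basic, $\Vdash^*$ is ordinary forcing by the maximum principle.

Enumerate $H(\theta)$ in type $\theta$, listing each element cofinally often. Define an iteration as follows. Suppose the $\alpha$-th entry is a pair $(b,\varphi)$, where $b\in\mathbb P_\alpha$ and $\varphi$ is a sentence with $\mathbb P_\alpha$-names. If there is a morphism $\mathbb Q\to\mathbb P_\alpha{\restriction}b$ with $\mathbb Q\in\mathcal K$ and $\mathbb Q\Vdash^*\varphi$, let $\pi_\alpha:\mathbb Q_\alpha\to\mathbb P_\alpha$ be one.

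In all other cases let $\mathbb Q_\alpha=\mathbb P_\alpha\times\mathrm{Col}(\kappa,\kappa+\alpha)$, with $\pi_\alpha$ the projection. This is a morphism that does not change $X$.

By Lemmas 5.2 and 5.4(b), $\mathbb P_\alpha\in\mathcal K$ for all $\alpha<\theta$. By Lemma 3.3, $\mathbb P_\theta$ is ${<}\kappa$-directed closed and $\theta$-cc. It has size $\theta$ and forces $\theta=\kappa^+$.

Let $G$ be $\mathbb P_\theta$-generic and put $G_\alpha=G\cap\mathbb P_\alpha$. Every subset of $H$ in $V[G]$ belongs to some $V[G_\alpha]$ with $\alpha<\theta$.

**Lemma 6.1 (Truth).** A sentence $\varphi$ holds in $V[G]$ if and only if $\mathbb P_\alpha{\restriction}p\Vdash^*\varphi$ for some $\alpha<\theta$ and $p\in G_\alpha$.

*Proof.* By persistence, we may always increase $\alpha$ and strengthen $p$ within $G$. We argue by induction on $\varphi$. Basic sentences are absolute between $V[G_\alpha]$ and $V[G]$. The steps for $\wedge$ and $\exists$ are immediate.

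For negation, persistence shows that the right-hand side cannot hold for both $\varphi$ and $\neg\varphi$. It remains to see that it holds for one of them. Given $b\in\mathbb P_\theta$, take a sufficiently late stage $\alpha$ with entry $(b,\varphi)$. Either $\mathbb P_\alpha{\restriction}b\Vdash^*\neg\varphi$, or every $r\in\mathbb Q_\alpha$ satisfies $r\le b$ and $\mathbb P_{\alpha+1}{\restriction}r\Vdash^*\varphi$. Genericity finishes the proof. ∎

For a tree $T\in V[G]$, put $\|T\|=\|T\|_{G_\alpha}$ for any $\alpha<\theta$ with $T\in V[G_\alpha]$. By Lemma 5.3 this does not depend on $\alpha$. Call $x$ *forbidden* if it is $\nu$-forbidden for some $\nu$.

### The norm

**Lemma 6.2.** In $V[G]$:

(a) $\|T\|<\infty$ if and only if $T$ has no branch.

(b) $x$ is coded if and only if $x$ is not forbidden.

*Proof.* (a) If $T$ has no branch, Lemma 6.1 gives $p\in G_\alpha$ that $\nu_*$-refutes $\dot T$. If $T$ has a branch, some $p\in G_\alpha$ forces this. For all $p'\le p$ we have $\mathbb P_\alpha{\restriction}p'\in\mathcal K$. So no element of $G_\alpha$ refutes $\dot T$ at any level.

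(b) Suppose $x$ is neither coded nor forbidden. By Lemmas 6.1 and 5.3, there is $\mathbb P=\mathbb P_\alpha{\restriction}p$ such that $\mathbb P\Vdash^*\neg(\dot x\text{ is coded})$ and $\mathbb P$ forces that $\dot x$ is not forbidden. By Lemma 5.4(a), the coding world of Lemma 3.1 lies in $\mathcal K$. This is a contradiction.

Now suppose $x$ is $\nu$-forbidden, and let $w\subseteq\kappa$ be unbounded. Choose $p\in G_\alpha$ forcing these facts. Apply the $\nu$-safety of $\mathbb P_\alpha{\restriction}p$ to its identity morphism. For almost all $q\le p$, the set $\dot w[q]$ is cofinal in $|q|$ and $(\dot x[q],\dot w[q])\notin X(q)$. Each such $q$ has an extension $r$ with $f_r(|q|)=(\dot x[q],\dot w[q])$. By genericity, $w$ does not witness that $x$ is coded. ∎

It follows that, in $V[G]$,
$$\begin{aligned}S\text{ has no branch and }\|S\|\le\|T\|&\iff\langle0,S,T\rangle\text{ is not coded},\\ \|S\|<\|T\|&\iff\langle1,S,T\rangle\text{ is not coded}.\end{aligned}\tag{6.1}$$
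Both relations are therefore $\Pi^1_1$.

Every $\Pi^1_1$ set has the form $\{x:U(x)\text{ has no branch}\}$ for a continuous tree-valued map $U$. Then $x\mapsto\|U(x)\|$ is a $\Pi^1_1$-norm on it. This proves **(2)**.

Given two $\Pi^1_1$ sets $A_0,A_1$ with such maps $U_0,U_1$, consider
$$\{x\in A_0:\|U_0(x)\|\le\|U_1(x)\|\},\qquad\{x:\|U_1(x)\|<\|U_0(x)\|\}.$$
These are disjoint $\Pi^1_1$ subsets of $A_0$ and $A_1$ with union $A_0\cup A_1$. Applying this to the complements of two disjoint $\Sigma^1_1$ sets gives a $\Delta^1_1$ separating set. This proves **(3)**.

### Suslin's theorem

Let $T$ be a tree and $R\subseteq H$. A *solution* of $(T,R)$ is a function $\sigma:T\to\kappa$ such that
$$\big(s,\ \sigma{\restriction}\{t:t\subseteq s\}\big)\in R\quad\text{for all }s\in T.$$
Fix in $V$ an injective enumeration $\langle s_i:i<\kappa\rangle$ of $\kappa^{<\kappa}$. Let $\operatorname{Sol}(T,R)$ be the tree of all $a\in\kappa^{<\kappa}$ such that the partial function $s_i\mapsto a(i)$ violates none of these constraints. This tree depends continuously on $(T,R)$. In every model considered, it has a branch if and only if $(T,R)$ has a solution.

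**Lemma 6.3 (Boundedness).** In $V[G]$, if $T$ has no branch and $(T,R)$ has no solution, then $\|\operatorname{Sol}(T,R)\|\le\|T\|$.

*Proof.* Let $\nu=\|T\|$. Choose $\alpha$ and $p\in G_\alpha$ such that $p$ $\nu$-refutes $\dot T$ and $\nu_*$-refutes $\operatorname{Sol}(\dot T,\dot R)$. Put $\mathbb P=\mathbb P_\alpha{\restriction}p$. We show that $p$ $\nu$-refutes $\operatorname{Sol}(\dot T,\dot R)$.

Suppose not. Then there are a morphism $\pi:\mathbb P'\to\mathbb P$ with $\mathbb P'\in\mathcal K_\nu$ and a $\mathbb P'$-name $\dot\sigma$ for a solution. Extend $\dot\sigma$ by $0$ off $\dot T$. Let $D_s$ be the set of conditions deciding $\dot\sigma(s)$, and form the tree power $\mathbb P^*$ along $\dot T$.

By Lemma 5.5(i), $\mathbb P^*$ is $\mu$-safe for all $\mu<\nu$. Since $p$ $\nu$-refutes $\dot T$, Lemma 5.5(ii) shows that it is $\mu$-safe for all $\mu\ge\nu$. Hence $\mathbb P^*\in\mathcal K$.

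In a $\mathbb P^*$-extension, for $s\in T$, let $\sigma^*(s)$ be the value that $h(s)$ decides for $\dot\sigma(s)$. Fix $s\in T$ and put $a=(s,\sigma^*{\restriction}\{t:t\subseteq s\})\in H$. The condition $h(s)$ extends $h(t)$ for all $t\subseteq s$ and forces $s\in\dot T$. So $h(s)\Vdash a\in\dot R$.

If $a\notin R$, then by Lemma 4.1(a) there is a play $u$ in the generic filter such that $p(u)\Vdash a\notin\dot R$ and $h(s)$ is alive at $p(u)$. By (M2), some extension of $h(s)$ then forces $a\notin\dot R$, which is impossible. Thus $\sigma^*$ is a solution.

So $\mathbb P^*\in\mathcal K$ forces that $\operatorname{Sol}(\dot T,\dot R)$ has a branch. This contradicts the choice of $p$. ∎

By Lemmas 6.2(a) and 6.3, for every tree $T$ with no branch,
$$(T,R)\text{ has a solution}\iff\|T\|<\|\operatorname{Sol}(T,R)\|.\tag{6.2}$$

Now take a Borel\* code with tree $T$ and labelling $\ell$. For a point $x$, let $R_x$ consist of the pairs $(s,\tau)$ with $s\in T$ and $\tau:\{t:t\subseteq s\}\to\kappa$ that satisfy both conditions below.

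* If $s$ belongs to II, then $s^\frown\tau(s)\in T$.
* If $s$ is a leaf, and $t^\frown\tau(t)\subseteq s$ for every $t\subsetneq s$ belonging to II, then $x\in\ell(s)$.

The map $x\mapsto R_x$ is continuous. The solutions of $(T,R_x)$ are exactly the winning strategies for II in the game for $x$. So the set coded is $\Sigma^1_1$, and by (6.1) and (6.2) it is also $\Pi^1_1$. Hence $\mathrm{Borel}^*\subseteq\Delta^1_1$.

The reverse inclusion is the ZFC theorem of Mekler and Väänänen [MV]; see [HK, §1] for a proof for all uncountable $\kappa=\kappa^{<\kappa}$. This proves **(1)**. Taking $\theta=\kappa^+$ gives Theorem A. ∎

## 7. Perfect sets and well-orders

Let $\theta$ be inaccessible. We prove (4) and (5) in the same model $V[G]$. By the usual coding of $H(\kappa^+)$, the sets in question are second-order definable over $H$.

Call $F:\kappa^{<\kappa}\to2^{<\kappa}$ *splitting* if it is monotone, preserves lengths, and every node has two extensions with incomparable images. For $b\in\kappa^\kappa$ put $F[b]=\bigcup_\alpha F(b{\restriction}\alpha)$. Choosing such pairs of extensions recursively shows that $\{F[b]:b\in\kappa^\kappa\}$ contains a perfect set.

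**Proof of (4).** Let $A=\{x\in2^\kappa:\varphi(x,z)\}$ have size greater than $\kappa$. It suffices to prove
$$\psi:\quad\exists F\,\big(F\text{ is splitting}\ \wedge\ \neg\exists b\,\exists x\,(b\in\kappa^\kappa\wedge x=F[b]\wedge\neg\varphi(x,z))\big).$$

Suppose $\psi$ fails. By Lemma 6.1, there is $\mathbb P=\mathbb P_\alpha{\restriction}p$ with $p\in G_\alpha$ and $\mathbb P\Vdash^*\neg\psi$. The set $2^\kappa\cap V[G_\alpha]$ has size $\kappa$ in $V[G]$, so there is $x\in A\setminus V[G_\alpha]$. Choose $\beta>\alpha$ and $p'\le p$ in $G_\beta$ such that $\mathbb P'=\mathbb P_\beta{\restriction}p'$ satisfies
$$\mathbb P'\Vdash^*\varphi(\dot x,\dot z),\qquad\mathbb P'\Vdash\dot x\notin V[\dot G_\alpha].$$

Let $\pi:\mathbb P'\to\mathbb P$ be restriction. Form the tree power $\mathbb P^*$ along $\kappa^{<\kappa}$, with $D_s$ the set of conditions deciding $\dot x{\restriction}\operatorname{lh}(s)$. By Lemma 5.5(i), $\mathbb P^*\in\mathcal K$. Let $\dot F(s)$ be the value that $h(s)$ decides for $\dot x{\restriction}\operatorname{lh}(s)$.

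*The map $\dot F$ is forced to be splitting.* Let $t$ be placed in a play $u$. Choose two available immediate successors $t_0,t_1$ of $t$. Let $r$ be a legal value of $h(t_0)$ for the next move. Every extension of $r$ is legal too.

There are $r_0,r_1\le r$ that are alive at a common $p_1\in\mathbb P$ and decide some $\dot x(\gamma)$ differently. Otherwise $r$ would force $\dot x\in V[\dot G_\alpha]$, since $x$ could be read off from the conditions below $r$ that are alive at some member of $G_\alpha$.

The condition $h(t)$ is also alive at $p_1$. By (M2), choose $r_2\le h(t)$ in $D_{t_1}$ that has $\pi r_2\le p_1$, clears $[|h(t)|,|p_1|)$ for $h(t)$, and decides $\dot x(\gamma)$. Without loss of generality it disagrees with $r_0$ about $\dot x(\gamma)$.

Place $t_0$ with $h(t_0)=r_0$, and then place $t_1$ with $h(t_1)=r_2$. The second move is legal: the only current nodes at that point are the immediate successors of $t_0$, and $r_0$ is alive at $\pi r_2$. The resulting play forces that sufficiently long extensions of $t_0$ and $t_1$ have incomparable images.

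*We have $\mathbb P^*\Vdash^*\psi$.* Otherwise there are a morphism $k:\mathbb Q\to\mathbb P^*$ with $\mathbb Q\in\mathcal K$ and names $\dot b,\dot x'$ such that
$$\mathbb Q\Vdash\dot b\in\kappa^\kappa\wedge\dot x'=\dot F[\dot b],\qquad\mathbb Q\Vdash^*\neg\varphi(\dot x',\dot z).$$
Take $\rho:C\to\mathbb P'$ from Lemma 4.2. Along $\rho$, the name $\dot x$ is interpreted as $\dot F[\dot b]$. The name $\dot z$ keeps its interpretation, because $\pi\rho q=p(kq)$. By persistence, $C\Vdash^*\varphi(\dot x',\dot z)$. This is impossible, since $C$ is a piece of $\mathbb Q$.

Thus $\mathbb P^*\Vdash^*\psi$, contradicting $\mathbb P\Vdash^*\neg\psi$. ∎

**Proof of (5).** Suppose there is such a well-order. By (4) its field contains a perfect set, so there is a definable well-order of $\mathcal P(\kappa)$. Use it to choose one well-ordering of $\kappa$ of each type in $[\kappa,\kappa^+)$. By (4), the chosen set contains a perfect set, given by a map $\iota:2^\kappa\to2^\kappa$. So the following $\Sigma^1_1$ statement is false:

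> Some $\iota(c)$ does not code a well-ordering of $\kappa$, or $\iota(c)\cong\iota(d)$ for some $c\ne d$.

This statement becomes true after adding a $\kappa$-Cohen set $c$. Indeed, if $\iota(c)$ codes a well-ordering, then an initial segment of $c$ forces its order type. Changing one later bit gives a generic $d\ne c$ with the same order type.

But ${<}\kappa$-closed forcing cannot make a false $\Sigma^1_1$ statement true, because a name for a branch can be interpreted along a descending $\kappa$-sequence of conditions. This contradiction completes the proof of Theorem B. ∎

**Proof of Corollary C.** (a) Over $L$, take the Easton-support iteration that forces with the poset of Theorem A at each uncountable regular $\kappa$. The iterand at $\kappa$ is ${<}\kappa$-closed, $\kappa^+$-cc and of size $\kappa^+$. So the standard factoring argument shows that GCH and cofinalities are preserved. The tail after stage $\kappa$ is ${<}\kappa^+$-closed. It therefore leaves $H(\kappa^+)$, and with it (1)–(3), unchanged.

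(b) By [La], make the supercompactness of $\kappa$ indestructible under ${<}\kappa$-directed closed forcing. Then either force $2^\kappa=\kappa^+$ with $\mathrm{Add}(\kappa^+,1)$ and apply Theorem A, or apply Theorem B. ∎
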